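\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{innerassumption}{Assumption}
\newenvironment{as}[1]{\renewcommand\theinnerassumption{$\mathsf{#1}$}\innerassumption}{\endinnerassumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\f}{\mathrm{f}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\var}{\mathsf{var}}
\newcommand{\cov}{\mathsf{cov}}
\newcommand{\risk}{\mathfrak{R}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bV}{\mathbf{V}}
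\newcommand{\bW}{\mathbf{W}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bSigma}{\bm{\Sigma}}
\newcommand{\bGamma}{\bm{\Gamma}}
\newcommand{\bXi}{\bm{\Xi}}
\newcommand{\bbeta}{\bm{\beta}}
\newcommand{\balpha}{\bm{\alpha}}
\newcommand{\bmu}{\bm{\mu}}
\newcommand{\bups}{\bm{\upsilon}}
\newcommand{\btheta}{\bm{\theta}}
\allowdisplaybreaks

\title{Minimax Method-of-Moments Inference for GLMs\\ with Unknown Population Covariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

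\begin{document}
\maketitle

\begin{abstract}
We study Generalized Linear Models (GLMs) with $p$ Gaussian covariates whose mean and covariance $\bSigma$ are unknown, without sparsity. We determine the minimax mean squared error for a regression coefficient, up to constants, for every link function, every sample size $n$ and every $p$. It is of order $1/(n-p)$ below $p=n$, of order $(\log n)/n$ in a window of width $n/\log n$ around $p=n$, and an explicit slower rate above. For the signal strength $\bbeta^\top\bSigma\bbeta$ under proportional asymptotics, the answer depends on the link. Linear, log-linear and probit links have the same slow rate as a coefficient. Every other link, including the logistic, admits a $\sqrt n$-Consistent and Asymptotically Normal (CAN) estimator at every ratio $p/n$. We also construct CAN estimators of a treatment effect and of a mean under missingness at random, at every ratio $p/n$ and without knowing $\bSigma$.
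\end{abstract}

\section{Introduction}\label{sec:intro}

When the number of covariates $p$ is comparable to the sample size $n$, the coefficient vector $\bbeta$ of a GLM cannot be estimated consistently. Low-dimensional summaries of $\bbeta$ often can. \citet{CLM} showed that, for covariates $\bX\sim\N_p(\bmu,\bSigma)$ with \emph{known} $\bSigma$, a few moments give CAN estimators of a coordinate $\beta_j$, of the mean $\lambda_\beta=\bbeta^\top\bmu$ of the linear predictor, and of its variance $\gamma_\beta^2=\bbeta^\top\bSigma\bbeta$. For unknown $\bSigma$ they obtained $\sqrt n$-consistency when $p$ is below $n/2$, and consistency without a rate when $p\ge n$. They conjectured that the rate in the latter case is slower than $n^{-1/2}$.

\citet{Lu} recently found the minimax rate for a linear functional in the centered \emph{linear} model, when $p/n$ stays in a compact subset of $(1,\infty)$. That theorem does not cover nonlinear links, the parameters $\gamma_\beta^2$ and $\lambda_\beta$, the transition at $p=n$, or $p/n\to\infty$. This article finds the minimax rates of all three parameters throughout the proportional regime, for every link. Read as a statement about minimax rates, the conjecture is true for $\beta_j$. For $\gamma_\beta^2$ it is true for exactly three families of links, and it is false for logistic regression.

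\subsection{Results Highlight}

Let $r_{n,p}$ be the explicit rate defined in \eqref{rate} below.
\begin{enumerate}
\item[(1)] For every link and all $(n,p)$, the minimax mean squared error of a coordinate or contrast of $\bbeta$ is of order $r_{n,p}$. There is no logarithmic gap and no restriction on $p/n$.
\item[(2)] For linear, log-linear and probit links, the same rate is minimax for $\gamma_\beta^2$, again for all $(n,p)$. For the last two it is also minimax for $\lambda_\beta$.
\item[(3)] For every other link, $\gamma_\beta^2$ and $\lambda_\beta$ have CAN estimators whenever $p/n$ is bounded. The estimators use finitely many moments along one estimated direction.
\item[(4)] The same moments give CAN estimators of the causal effect and of the missing-data mean considered by \citet{CLM}, with $\bSigma$ unknown and $p>n$ allowed.
\end{enumerate}

\subsection{Related Works}

\subsubsection{Inference in GLMs}
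The moment equations of Section~\ref{sec:all} are those of \citet{CLM}; see also \citet{Dicker} for the linear model. The estimators of $\gamma_\beta^2$ in \citet{SC} and \citet{SLOE} are built around the logistic maximum likelihood estimator, which does not exist when $p>n$. \citet{Sawaya} use the marginal mean of the response, which carries no information on $\gamma_\beta^2$ in a centered logistic model. The contrast between logistic and probit links in Section~\ref{sec:generic} has a classical counterpart in regression with Gaussian measurement error \citep{Kuch}.

\subsubsection{Inference in Observational Studies}
For $p>n$ without sparsity, \citet{CW} and \citet{CLM} treat mean estimation under missingness with a known covariance. The higher-order influence function estimators of \citet{LLGL}, which build on \citet{Robins}, need no Gaussian assumption but require $p=o(n)$. Section~\ref{sec:obs} identifies the target through the nonlinearity of the propensity score, as in the selection correction of \citet{Heckman}. What is new is that this can be done along one inconsistently estimated direction.

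\subsubsection{Unknown (Population) Covariance}
\citet{VG} proved that the explained variance of a linear model cannot be estimated consistently when $p\ge n^{1+c}$. \citet{KV} approximated $\bSigma^{-1}$ by polynomials, estimated these by $U$-statistics, and gave upper and lower bounds for a fixed accuracy. We use the same type of statistic; the issue is to bound its variance sharply at degree $\log n$. Estimators of precision matrix quadratic forms with $p>n$ are also studied by \citet{HLP}.

The closest work is \citet{Lu}. The exponent $1-\omega$ below is his exponent $\alpha$, and the hyperbolic cosine in Lemma~\ref{lem:poly} is his filter. In the centered linear model with $p/n$ in a compact subset of $(1,\infty)$, the rate in Theorem~\ref{thm:main}(1) is his, and we claim no priority in that case. He also treats non-Gaussian designs and proves asymptotic normality of his resolvent-based estimator. Our proofs do not rely on his results. The lower bounds follow the moment-matching tradition of \citet{CL}, \citet{WY} and \citet{KV}.

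\subsection*{Organization}
Section~\ref{sec:glm} states the results for GLMs and Section~\ref{sec:obs} those for observational studies. Section~\ref{sec:disc} lists what remains open. The proofs are in the Appendix.

\subsection*{Notation}
We write $\delta=p/n$ and $\bar\delta=\max(1,\delta)$. The symbol $|\cdot|$ is the Euclidean norm, and $\|\cdot\|$ and $\|\cdot\|_F$ are the operator and Frobenius norms of a matrix. The operator $\mathbb U_{n,m}$ averages a kernel over all ordered $m$-tuples of distinct observations. $G$ is a standard normal variable, $\Phi$ its distribution function, and $\mathrm{He}_k$ and $T_k$ are the Hermite and Chebyshev polynomials. Positive constants $c,C$, and those hidden in $\lesssim$ and $\asymp$, depend only on the link and on the constants in the assumptions. They do not depend on $n$ or $p$.

\section{Inference in GLMs}\label{sec:glm}

We observe i.i.d.\ copies $O_i=(\bX_i,Y_i)$, $i=1,\dots,n$, of a pair satisfying
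\begin{equation}\label{GLM}\tag{$\mathsf{GLM}$}
\E[Y\mid\bX]=\phi(\bbeta^\top\bX),
\end{equation}
where the link $\phi$ is known. The assumptions parallel those of \citet{CLM}, except that $\bSigma$ is unknown and $p$ is unrestricted.

\begin{as}{G}$\bX\sim\N_p(\bmu,\bSigma)$, with $\bmu$ and $\bSigma$ unknown.\end{as}
\begin{as}{D}$a\bI\preceq\bSigma\preceq b\bI$ and $|\bmu|\le M$, for fixed $0<a<b$.\end{as}
\begin{as}{L}$\phi$ is continuously differentiable and strictly increasing, and $\sup_t e^{-\iota t^2}\phi'(t)<\infty$ for every $\iota>0$.\end{as}
\begin{as}{B}$\underline B\le|\bbeta|\le\bar B$, for fixed $0<\underline B<\bar B$.\end{as}
\begin{as}{V}$\E\{\E[Y^2\mid\bX]^2\}\le M^2$.\end{as}

For the lower bounds, $M$ is taken sufficiently large in terms of $\phi,a,b,\underline B,\bar B$. The minimax risk of a parameter $\psi$ is $\risk(\psi)=\inf_{\hat\psi}\sup\E(\hat\psi-\psi)^2$, where the supremum is over all laws that satisfy Model~\ref{GLM} and these assumptions.

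Put $L=1-a/b$. Let $\omega=0$ if $\delta\le1$, and for $\delta>1$ let
\begin{equation}\label{omega}
\omega=\int_1^{\sqrt\delta}\frac{\dd y}{\sqrt{y(y-L)(\delta-Ly)}}\Bigg/\int_L^{\sqrt\delta}\frac{\dd y}{\sqrt{y(y-L)(\delta-Ly)}}\ \in(0,1).
\end{equation}
The rate is
\begin{equation}\label{rate}
r_{n,p}=n^{\omega-1}\Lambda,\qquad\text{where}\quad\Lambda=\Big(\frac{|p-n|}{\max(p,n)}+\frac1{\log n}\Big)^{-1}.
\end{equation}

\begin{definition}
A link is \emph{exceptional} if it has the form $c_1+c_2\phi_0(c_3t+c_4)$, where $\phi_0(t)$ is $t$ (linear), $e^t$ (log-linear) or $\Phi(t)$ (probit). Otherwise it is \emph{generic}.
\end{definition}
Under Assumption~$\mathsf L$, a link is exceptional if and only if $\log\phi'$ is a polynomial of degree at most two. The logistic, complementary log-log and Cauchy links are generic.

\begin{theorem}\label{thm:main}
Let $n\ge2$, $p\ge1$, and let $\bups\in\bbR^p$ be a given unit vector.
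\begin{enumerate}
\item[(1)] For every link, $\risk(\bups^\top\bbeta)\asymp r_{n,p}$.
\item[(2)] For an exceptional link, $\risk(\gamma_\beta^2)\asymp r_{n,p}$. Moreover, $\risk(\lambda_\beta)\asymp r_{n,p}$ for log-linear and probit links, and $\risk(\lambda_\beta)\asymp n^{-1}$ for linear links.
\item[(3)] For a generic link there is a constant $K$ such that
\[
n^{-1}\lesssim\risk(\gamma_\beta^2),\ \risk(\lambda_\beta)\lesssim\min\{r_{n,p},\ \bar\delta^K/n\}.
\]
In particular, both risks are of order $n^{-1}$ whenever $p/n$ is bounded.
\end{enumerate}
\end{theorem}

The theorem follows from Propositions~\ref{prop:upper}, \ref{prop:generic} and \ref{prop:lower} below, together with the sample mean for $\lambda_\beta$ under a linear link.

\begin{remark}
The rate has three regimes:
\[
r_{n,p}\asymp\begin{cases}
1/(n-p),& p\le n-n/\log n,\\
(\log n)/n,& |p-n|\le n/\log n,\\
n^{\omega-1}\,p/(p-n),& p\ge n+n/\log n.
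\end{cases}
\]
Thus $\beta_j$ is $\sqrt n$-estimable if and only if $\limsup p/n<1$. Since $1-\omega\asymp1/\log\delta$ for $\delta\ge2$, it is consistently estimable if and only if $\log\bar\delta=o(\log n)$. By part (3), the signal strength in logistic regression is consistently estimable even when $p=n^{1+c}$ for a small $c>0$. In probit regression it is not.
\end{remark}

From now on we rescale $\bX$ so that $b=1$. The spectrum of $\bI-\bSigma$ then lies in $[0,L]$. We also take $n$ large; for bounded $n$, Theorem~\ref{thm:main} follows from the boundedness of the parameters and the two-point bound in Appendix~\ref{app:reduce}.

\subsection{Results for arbitrary links}\label{sec:all}

For $t>0$ let $\f_k(\lambda,t)=\partial_\lambda^k\,\E\phi(\lambda+\sqrt t\,G)$. The following lemma is due to \citet{CLM}. We reprove it because Assumption~$\mathsf L$ is weaker than theirs.

\begin{lemma}\label{lem:mom}
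Let $\bv_0=\cov(\bX,Y)$ and evaluate $\f_0,\f_1$ at $(\lambda_\beta,\gamma_\beta^2)$. Then
\begin{equation}\label{moments}
\E Y=\f_0,\qquad\bv_0^\top\bSigma^{-1}\bv_0=\f_1^2\gamma_\beta^2,\qquad\bups^\top\bSigma^{-1}\bv_0=\f_1\,\bups^\top\bbeta .
\end{equation}
The map $(\lambda,t)\mapsto(\f_0,t\f_1^2)$ is bi-Lipschitz on compact subsets of $\bbR\times(0,\infty)$.
\end{lemma}

Since $\bv_0=\E[Y\bX]-\bmu\,\E Y$, the left sides of \eqref{moments} are polynomials in $\E Y$ and in forms $\bu^\top\bSigma^{-1}\bv$. Here $\bu=\E\bA(O)$ and $\bv=\E\bB(O)$, and each of $\bA(O),\bB(O)$ is one of $\bups$, $\bX$, $Y\bX$. Let $J=\lceil\log n/\log(1/L)\rceil$. For a real polynomial $q(y)=\sum_{k\le J}q_ky^k$, an unbiased estimator of $\bu^\top q(\bI-\bSigma)\bv$ is
\begin{equation}\label{ustat}
\hat m(q)=\sum_{k=0}^Jq_k\,\mathbb U_{n,2k+2}\Big[\bA(O_1)^\top\prod_{s=1}^k\big(\bI-\bX_{2s+1}\bX_{2s+1}^\top+\bX_{2s+1}\bX_{2s+2}^\top\big)\,\bB(O_2)\Big].
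\end{equation}
For a power series $q$ put $\|q\|_\rho^2=\sum_k|q_k|^2\rho^{2k}$, the mean square of $q$ on the circle $|y|=\rho$.

\begin{proposition}\label{prop:var}
Replace Assumption~$\mathsf G$ by $\bX=\bmu+\bSigma^{1/2}\bZ$, where $\bZ$ has independent standardized coordinates with $\E Z_j^4\le C$. There are constants $c_0,C_1>0$ such that, for $\delta\le n^{c_0}$,
\[
\var\,\hat m(q)\lesssim\bar\delta^{C_1}Q^2/n,\qquad Q=\|q\|_{\sqrt{\bar\delta}} .
\]
If $q(y)=1+y+\dots+y^J$ and $\delta\le1-1/\log n$, the bound also holds with $Q^2=1/(1-\delta)$.
\end{proposition}

The bound has no factor depending on the degree, which is what makes the rate exact. It remains to choose $q$ close to $1/(1-y)$ on $[0,L]$ with $Q$ small. For $\delta\le1$ we take the geometric sum. For $1<\delta\le n^{c_0}$ we take the polynomial of Lemma~\ref{lem:poly}. We truncate each $\hat m(q)$, and the sample mean of $Y$, to a fixed interval containing its target. We then fit the first two equations of \eqref{moments} by minimum distance over a compact rectangle containing all possible $(\lambda_\beta,\gamma_\beta^2)$, and solve the third for $\bups^\top\bbeta$. For $\delta>n^{c_0}$ we return zero.

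\begin{proposition}\label{prop:upper}
These estimators of $\lambda_\beta$, $\gamma_\beta^2$ and $\bups^\top\bbeta$ have mean squared error $O(r_{n,p})$.
\end{proposition}

\begin{remark}
For a linear link, \eqref{moments} holds without Gaussianity. Proposition~\ref{prop:upper} then holds for all the designs of Proposition~\ref{prop:var}.
\end{remark}

\subsection{Results for generic links}\label{sec:generic}

Split the sample into two halves. Let $\hat\bv$ be the sample covariance of $\bX$ and $Y\mathbf 1\{|Y|\le C_0\}$ in the first half, where $C_0$ is a large constant. This vector is not consistent, but it has positive inner product with $\bSigma\bbeta$. Condition on the first half, and put
\[
R=\hat\bv^\top\bX,\qquad s^2=\hat\bv^\top\bSigma\hat\bv,\qquad\tau=\hat\bv^\top\bSigma\bbeta .
\]
For a response $U$ define
\begin{equation}\label{hermite}
a_k[U]=s^k\,\E\big[U\,\mathrm{He}_k\{(R-\E R)/s\}\big].
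\end{equation}
Let $\hat a_k[U]$ be its empirical version on the second half, with $\E R$ and $s^2$ replaced by the sample mean and variance of $R$.

\begin{lemma}\label{lem:id}
We have $a_k[Y]=\tau^k\f_k(\lambda_\beta,\gamma_\beta^2)$. If $\phi$ is generic and $\mathcal B\subset\bbR\times(0,\infty)^2$ is a compact box, there is a $K$ such that
\[
\Psi_K(\lambda,t,\tau)=\big(\tau^k\f_k(\lambda,t)\big)_{k=0}^K
\]
is bi-Lipschitz on $\mathcal B$.
\end{lemma}

These equations involve $\bSigma$ only through three scalars. Let $(\hat\lambda_\beta,\hat\gamma_\beta^2,\hat\tau)$ minimize the distance from $\Psi_K$ to $(\hat a_k[Y])_{k\le K}$ over a sufficiently large fixed box.

\begin{proposition}\label{prop:generic}
For a generic link, $\hat\lambda_\beta$ and $\hat\gamma_\beta^2$ have mean squared error $O(\bar\delta^K/n)$. Suppose also that $p/n$ and $\E Y^4$ are bounded, and let $\hat{\mathbf V}$ be the plug-in delta-method covariance matrix. Then the bounded-Lipschitz distance between $\N_2(\mathbf 0,\hat{\mathbf V})$ and the law of $\sqrt n(\hat\lambda_\beta-\lambda_\beta,\hat\gamma_\beta^2-\gamma_\beta^2)$ given the first half tends to zero in probability.
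\end{proposition}

\subsection{Lower bounds}

\begin{proposition}\label{prop:lower}
The three risks are at least $c/n$. For every link, $\risk(\bups^\top\bbeta)\gtrsim r_{n,p}$. For exceptional links, $\risk(\gamma_\beta^2)\gtrsim r_{n,p}$. For log-linear and probit links, $\risk(\lambda_\beta)\gtrsim r_{n,p}$.
\end{proposition}

\begin{remark}\label{rem:family}
The bound for $\bups^\top\bbeta$ persists when $\bmu=\mathbf 0$ is known and $Y\mid\bX\sim P_{\bbeta^\top\bX}$ for a known family $(P_t)$ with mean $\phi(t)$. We only need the squared Hellinger distance to satisfy, for every $\iota>0$,
\begin{equation}\label{hell}
\mathsf H^2(P_t,P_{t'})\le C_\iota\,e^{\iota(t^2+t'^2)}(t-t')^2 .
\end{equation}
This covers Bernoulli logistic and probit regression, Poisson regression, and $P_t=\N(\phi(t),1)$ for any link. The bounds for $\gamma_\beta^2$ use the Gaussian linear model with unknown noise variance, the Bernoulli probit model, and a log-normal response with unknown dispersion. The unknown dispersion matters: in an exact Poisson model the first two moments of $Y$ determine $\gamma_\beta^2$.
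\end{remark}

\section{Inference in Observational Studies}\label{sec:obs}

Let $A\mid\bX\sim\mathrm{Ber}\{\eta(\balpha^\top\bX)\}$, where $\eta:\bbR\to(0,1)$ satisfies Assumption~$\mathsf L$ and $\balpha$ satisfies Assumption~$\mathsf B$. The link $\eta$ may be exceptional. We keep Assumptions~$\mathsf G$, $\mathsf D$ and $\mathsf V$, and suppose that $|\bbeta|,|\psi|\le M$ and $\E[\varepsilon\mid\bX,A]=0$ below. Compute $\hat\bv$ as in Section~\ref{sec:generic} with $A$ as the response, and abbreviate $a_k=a_k[A]$, with $a_{-1}=0$.

\subsection{Causal Effect of a Binary Treatment}
In the model
\begin{equation}\label{CE}\tag{$\mathsf{CE}$}
Y=\psi A+\bbeta^\top\bX+\varepsilon,
\end{equation}
the moments satisfy
\begin{equation}\label{CEeq}
a_k[Y]=\psi\,a_k+(\bbeta^\top\bmu)\,\mathbf 1\{k=0\}+(\bbeta^\top\bSigma\hat\bv)\,\mathbf 1\{k=1\}.
\end{equation}

\subsection{Mean Estimation under Missingness at Random}
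In the model
\begin{equation}\label{MAR}\tag{$\mathsf{MAR}$}
Y=\bbeta^\top\bX+\varepsilon,\qquad\psi=\E Y,
\end{equation}
only $(\bX,A,AY)$ is observed, and
\begin{equation}\label{MAReq}
a_k[AY]=\psi\,a_k+(\bbeta^\top\bSigma\hat\bv)\,k\,a_{k-1}+\frac{\balpha^\top\bSigma\bbeta}{\balpha^\top\bSigma\hat\bv}\,a_{k+1}.
\end{equation}
Each of \eqref{CEeq} and \eqref{MAReq} is a linear system in three unknowns. Let $\hat\psi$ be the first coordinate of its least squares solution over $0\le k\le K$, with estimated moments, truncated to $[-2M,2M]$.

\begin{theorem}\label{thm:obs}
Suppose that $p/n$ is bounded. In Models~\ref{CE} and \ref{MAR} there is a constant $K$ such that $\E(\hat\psi-\psi)^2\lesssim1/n$. If $\E Y^4$ is bounded, $\hat\psi$ is asymptotically normal in the sense of Proposition~\ref{prop:generic}.
\end{theorem}

\section{Discussion}\label{sec:disc}

\subsection{Beyond the Proportional Regime}
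Theorem~\ref{thm:main} is sharp in all cases but one. For a generic link and $p/n\to\infty$, the bounds for $\gamma_\beta^2$ and $\lambda_\beta$ differ by a power of $p/n$. We have not determined the correct power.

\subsection{The Role of the Assumptions}
The $\sqrt n$ results of Sections~\ref{sec:generic} and \ref{sec:obs} use Gaussianity, the correct model, and a signal bounded away from zero. Their constants deteriorate as the signal vanishes and, in Section~\ref{sec:generic}, as the link approaches an exceptional one. Part (3) of Theorem~\ref{thm:main} is therefore a statement about rates, and does not promise a small variance in finite samples.

\subsection{Adaptation and Computation}
The estimator of Section~\ref{sec:all} uses the bounds $a$ and $b$, and it involves $U$-statistics of order $\log n$. We claim neither adaptation to these bounds nor a polynomial-time implementation. The moments in Sections~\ref{sec:generic} and \ref{sec:obs} take $O(np)$ operations.

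\appendix

\section{Preparatory Results}\label{app:prep}

Let $\delta_0=(1+L)/2$, $\delta\ge\delta_0$ and $\rho=\sqrt\delta$. All constants in this section are uniform in $\delta$. They remain valid if $L$ is replaced by any $L'\in[L/2,L]$ with $\delta_0$ unchanged. Define
\[
\Theta(y)=c_*\int_L^y\frac{\dd u}{\sqrt{u(u-L)(1-Lu/\delta)}},\qquad h=\Theta(\rho),\qquad h_1=\Theta(1),
\]
where $c_*\asymp1$ is chosen so that $\Theta(0)=i\pi$. Then $\omega=1-h_1/h$ for $\delta\ge1$. The integrand is of order $1/u$ between $1$ and $\rho$, so
\begin{equation}\label{hfacts}
h_1\asymp1,\qquad h\asymp\log(2+\delta),\qquad h-h_1\asymp\log\delta\quad\text{(with the same sign)}.
\end{equation}
Substituting $u=L+s^2$ and differentiating under the integral shows that $h_1/h$ has bounded partial derivatives in $L$ and $\delta$. Hence $r_{n,p}$ changes only by a bounded factor if $L$ is replaced by $L-1/\log n$, or $p$ by $p-1$.

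By the Schwarz--Christoffel formula, $\Theta$ maps the upper half-plane onto a rectangle of height $\pi$. Its vertices are the images of $L,\delta/L,\infty,0$. The inversion $y\mapsto\delta/\bar y$ exchanges $0$ with $\infty$ and $L$ with $\delta/L$. It therefore corresponds to reflection in the vertical midline, which is the image of $|y|=\rho$. By Schwarz reflection, $\zeta=\cosh\Theta$ is univalent on $\mathbb C\setminus[\delta/L,\infty)$. It maps $[0,L]$ onto $[-1,1]$ and the circle $|y|=\rho$ onto the ellipse $\{\cosh(h+it):t\in\bbR\}$.

The ratio of $\max(1,\rho)$ to $\delta/L$ is bounded away from one, and $\zeta(L)-\zeta(0)=2$. Koebe's distortion theorem \citep{Duren} and Cauchy's estimate give
\begin{equation}\label{koebe}
|\zeta(y)-\zeta(y')|\asymp|y-y'|,\qquad|\zeta''(y)|\lesssim1\qquad\text{for }|y|,|y'|\le\max(1,\rho).
\end{equation}
In particular $e^h\asymp\rho$, and the measure $\dd t$ on the ellipse is comparable to the angular measure on the circle. The functions $T_k(\cosh(h+it))=\cosh k(h+it)$ are orthogonal in $\dd t$. So, for $f$ analytic on the closed disc $|y|\le\rho$,
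\begin{equation}\label{normeq}
f=\sum_{k\ge0}b_kT_k(\zeta)\quad\Longrightarrow\quad\|f\|_\rho^2\asymp\sum_k|b_k|^2e^{2kh}.
\end{equation}

\begin{lemma}\label{lem:poly}
Let $\delta\ge1$ and $1\le k\le C\log n$, and put $Q_k=e^{k(h-h_1)}\sqrt\Lambda$. There is a real polynomial $q$ of degree at most $J$ with
\[
\|q\|_\rho\lesssim Q_k,\qquad\sup_{0\le y\le L}\Big|q(y)-\frac1{1-y}\Big|\lesssim e^{-kh_1}+\frac{Q_k}n .
\]
\end{lemma}

\begin{proof}
Let $f=T_k(\zeta)/\cosh(kh_1)$, so that $f(1)=1$, and let $\tilde q=(1-f)/(1-y)$. On $[0,L]$ we have $|\tilde q-1/(1-y)|\lesssim e^{-kh_1}$. Use $T_k'(\cosh w)=k\sinh(kw)/\sinh w$, \eqref{koebe} and the maximum principle. They give $|f|\lesssim e^{k(h-h_1)}$ and $|f'|\lesssim ke^{k(h-h_1)}$ on the disc. Thus $|\tilde q(y)|\lesssim e^{k(h-h_1)}\min\{k,|1-y|^{-1}\}$ on the circle, and integration gives
\[
\|\tilde q\|_\rho^2\lesssim e^{2k(h-h_1)}\min\{k,(\delta-1)^{-1}\}\lesssim Q_k^2 .
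\]
Let $q$ be the Taylor polynomial of $\tilde q$ of degree $J$. Then $\|q\|_\rho\le\|\tilde q\|_\rho$. On $[0,L]$ we have $|q-\tilde q|\le\|\tilde q\|_\rho\sum_{m>J}L^m\lesssim Q_k/n$.
\end{proof}

\begin{lemma}\label{lem:measure}
Let $\delta\ge\delta_0$. There are an integer $\ell\lesssim\log n$ and a signed measure $\nu$ with at most $\ell$ atoms in $[0,L]$ and bounded total variation, such that
\[
I(\nu):=\sum_{m\ge1}\delta^{-m}\Big(\int y^m\dd\nu\Big)^2\lesssim\frac1{n\delta^2},\qquad
\Delta(\nu):=\int\frac y{1-y}\dd\nu\ge c\sqrt{r_{n,p}}-\frac C{\sqrt n}.
\]
Moreover, $|\int u\dd\nu|\lesssim\ell^{-1}\sup_{\mathcal U}|u|$ for all $u$ analytic on a fixed complex neighborhood $\mathcal U$ of $[0,L]$.
\end{lemma}

\begin{proof}
Put $k_0=\lceil\log(n\delta^2)/(2h)\rceil$, which is $(\log n)/(2h)+O(1)$, and define
\[
\varepsilon_0=e^{-k_0h}\le\frac1{\delta\sqrt n},\qquad S^2=\sum_{k=1}^{k_0}e^{2k(h-h_1)},\qquad d_k=\varepsilon_0e^{kh}\,\frac{e^{k(h-h_1)}}S\le e^{-(k_0-k)h}.
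\]
Let $\sigma$ be the pullback of the arcsine law on $[-1,1]$ under $\zeta$, and let $\dd\nu_0=2\sum_{k=1}^{k_0}d_kT_k(\zeta)\dd\sigma$. This measure has total mass zero and bounded variation. It satisfies $\int T_k(\zeta)\dd\nu_0=d_k$ and $\sum_kd_k^2e^{-2kh}=\varepsilon_0^2$. By \eqref{normeq}, $|\int f\dd\nu_0|\lesssim\varepsilon_0\|f\|_\rho$.

By \eqref{koebe}, the function $(1-y)^{-1}-\zeta'(1)/\{\zeta(1)-\zeta(y)\}$ is analytic and bounded on the disc. Also $(\cosh h_1-x)^{-1}=\{1+2\sum_{k\ge1}e^{-kh_1}T_k(x)\}/\sinh h_1$ on $[-1,1]$. Therefore
\[
\Delta(\nu_0)=\int\frac{\dd\nu_0}{1-y}=\frac{2\zeta'(1)}{\sinh h_1}\,\varepsilon_0S+O(\varepsilon_0).
\]
If $\delta\ge1$, then \eqref{hfacts} gives
\[
\varepsilon_0^2S^2=e^{-2k_0h_1}\sum_{j=0}^{k_0-1}e^{-2j(h-h_1)}\asymp n^{-h_1/h}\Lambda .
\]
If $\delta<1$, then $\varepsilon_0^2\asymp1/n$ and $S^2\asymp\min\{\log n,(1-\delta)^{-1}\}\asymp\Lambda$. In both cases $\varepsilon_0^2S^2\asymp r_{n,p}$.

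Apply Carath\'eodory's theorem to the positive and negative parts of $\nu_0$. We obtain $\nu$ with at most $\ell=2k_0+4$ atoms, no larger variation, and the same integrals of $1$, $(1-y)^{-1}$ and $T_1(\zeta),\dots,T_{k_0}(\zeta)$. Thus $\Delta(\nu)=\Delta(\nu_0)$. For $k>k_0$ we have $|\int T_k(\zeta)\dd\nu|\lesssim1$, and $\sum_{k>k_0}e^{-2kh}\lesssim\varepsilon_0^2$. So $|\int f\dd\nu|\lesssim\varepsilon_0\|f\|_\rho$ still holds, and duality gives $I(\nu)\lesssim\varepsilon_0^2$.

Finally, let $|u|\le1$ on $\mathcal U$. By \eqref{koebe}, $u\circ\zeta^{-1}$ is analytic and bounded on a fixed neighborhood of $[-1,1]$. Its Chebyshev coefficients are therefore $O(e^{-ck})$, and
\[
\Big|\int u\dd\nu\Big|\lesssim\sum_{k\le k_0}e^{-ck-(k_0-k)h}+\sum_{k>k_0}e^{-ck}\lesssim\frac1\ell.\qedhere
\]
\end{proof}

\section{Proofs Related to the Upper Bound}\label{app:upper}

\subsection{Proof of Proposition~\ref{prop:var}}

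In this proof only, $C$ and $\lesssim$ may hide a fixed power of $\bar\delta$. Put $d=2J+2$ and $\bar\rho=\sqrt{\bar\delta}$.

\paragraph{Step 1: reduction to a complex Gaussian polynomial.}
Let $\bt=(\bA,\bB,\bX,\bX\bX^\top)$ and $\btheta=\E\bt$. The mean of $\hat m(q)$ is a polynomial $P(\btheta)$ of degree at most $d$. We have
\[
\hat m(q)=P(\btheta)+\sum_{m=1}^d\frac1{m!}\,\mathbb U_{n,m}\big[D^mP(\btheta)[\bt_1-\btheta,\dots,\bt_m-\btheta]\big].
\]
Indeed, both sides are symmetric and affine in each $\bt_i$, and they agree when $\bt_1=\dots=\bt_n$. The summands are orthogonal degenerate $U$-statistics. Let $\kappa_m$ be the second moment of the $m$-th kernel. Then
\[
\var\,\hat m(q)=\sum_{m=1}^d\frac{\kappa_m}{m!\,n(n-1)\cdots(n-m+1)} .
\]
Let $(e_\alpha)$ be an orthonormal basis of the span of the centered coordinates of $\bt$ in $L_2$. Let $(\xi_\alpha)$ be independent standard \emph{complex} Gaussian variables. For a random variable $V$ that is affine in $\bt$, set $V^\sharp=n^{-1/2}\sum_\alpha\E[Ve_\alpha]\xi_\alpha$, and extend this coordinatewise. Write $\|f\|^2=\E|f|^2$ for polynomials $f$ in $\xi$. Taylor's formula gives $\|P(\btheta+\bt^\sharp)-P(\btheta)\|^2=\sum_m\kappa_m/(m!\,n^m)$. Since $d^2=o(n)$,
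\begin{equation}\label{fock}
\var\,\hat m(q)\le2\,\|P(\btheta+\bt^\sharp)-P(\btheta)\|^2 .
\end{equation}
Put $\bz=\bZ^\sharp$, $\bW=(\bZ\bZ^\top)^\sharp$ and $\bK=\bW-\bz\bz^\top$. The perturbation of $\btheta$ replaces $\bSigma=\E[\bX\bX^\top]-\bmu\bmu^\top$ by $\bSigma^{1/2}(\bI+\bK)\bSigma^{1/2}$. Hence $P(\btheta+\bt^\sharp)=(\bu+\bA^\sharp)^\top q(\bN)\bx$, where
\[
\bN=\bN_0-\bSigma^{1/2}\bK\bSigma^{1/2},\qquad\bN_0=\bI-\bSigma,\qquad\bx=\bv+\bB^\sharp .
\]

\paragraph{Step 2: multiplication operators.}
For polynomials in $\xi$, multiplication by $\xi_\alpha$ is adjoint to $\partial_\alpha$, and $\sum_\alpha\|\partial_\alpha f\|^2\le\deg(f)\|f\|^2$ \citep{Barg}. Let $\bV$ be a random $p$-vector, affine in $\bt$, with $\cov(\bV)\preceq C\bI$. The adjoint of $\sqrt nV_l^\sharp$ is $D_l=\sum_\alpha\E[V_le_\alpha]\partial_\alpha$. For a $\mathbb C^p$-valued polynomial $f$, the commutation relation gives
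\begin{equation}\label{ccr}
n\|\bV^{\sharp\top}f\|^2=\sum_{k,l}\cov(V_k,V_l)\langle f_k,f_l\rangle+\sum_{k,l}\langle D_lf_k,D_kf_l\rangle .
\end{equation}
The last sum is at most $\sum_l\|D_lf\|^2$, which is at most $C\deg(f)\|f\|^2$. So for vector $f$ and scalar $g$ of degree at most $d$,
\begin{equation}\label{mult}
n\|\bV^{\sharp\top}f\|^2\lesssim\|f\|^2+\sum_l\|D_lf\|^2\lesssim d\|f\|^2,\qquad\|\bV^\sharp g\|^2\lesssim\frac{p+d}n\|g\|^2\lesssim\|g\|^2 .
\end{equation}
By Assumption~$\mathsf V$ and Cauchy--Schwarz, this applies to $\bA$, $\bB$, $\bZ$, and to $\bZ\bZ^\top\bw$ for unit $\bw$. In particular, $\|\bx\|\lesssim1$ and
\begin{equation}\label{small}
\|\bz\bz^\top f\|\lesssim\sqrt{d/n}\,\|f\|,\qquad\|\bw^\top\bK f\|\lesssim|\bw|\sqrt{d/n}\,\|f\| .
\end{equation}
The variables $Z_jZ_k$, $j\le k$, are uncorrelated. They have variance one for $j<k$ and bounded variance for $j=k$. Apply \eqref{ccr} to $\bV=Z_j\bZ$ and sum over $j$ to get
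\begin{equation}\label{Wnorm}
\|\bW f\|^2\le(\delta+Cd/n)\|f\|^2 .
\end{equation}

\paragraph{Step 3: a bound on $q(\bN)$.}
Regard $\bW,\bK,\bN$ as operators on $\mathbb C^p$-valued polynomials of degree at most $d$, discarding terms of higher degree. No term is discarded in the expressions that we use. Give this space the equivalent Hilbert norm $\|f\|_*^2=\|f\|^2+3|f(0)|^2$, and take adjoints with respect to it. Let $\Pi$ be the projection onto degrees at most one.

The operator $\bW$ raises the degree by one, and the new norm halves its norm on constants. So \eqref{Wnorm} gives $\bW\bW^*\preceq(\delta+Cd/n)(\bI-\frac34\Pi)$. By \eqref{small}, if $c_0$ is small enough,
\begin{equation}\label{KK}
\bK\bK^*\preceq\varrho^2(\bI-\tfrac12\Pi),\qquad\varrho^2=\delta+n^{-1/3}.
\end{equation}
Put $\bar\varrho=\max(1,\varrho)$, so that $(\bar\varrho/\bar\rho)^J\le2$. The map $(f_1,f_2)\mapsto\bN_0^{1/2}f_1-\bSigma^{1/2}f_2$ is a contraction, because $\bN_0+\bSigma=\bI$. Consequently
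\[
\|\bN^*f\|_*^2\le\|\bN_0^{1/2}f\|_*^2+\|\bK^*\bSigma^{1/2}f\|_*^2\le\bar\varrho^2\big(\|f\|_*^2-\tfrac a2\|\Pi f\|_*^2\big).
\]
Thus $\|\bN\|_*\le\bar\varrho$. Telescoping gives $\sum_k\bar\varrho^{-2k}\|\Pi\bN^{*k}f\|_*^2\le(2/a)\|f\|_*^2$. By duality and Cauchy--Schwarz, $\|q(\bN)\Pi\|_*\le\sqrt{2/a}\,\|q\|_{\bar\varrho}$ for every polynomial $q$.

Let $q^{[i]}(y)=\sum_kq_{k+i}y^k$. We conclude that, for all $i\ge0$,
\begin{equation}\label{qN}
\|q^{[i]}(\bN)\Pi\|\lesssim Q,\qquad\bar\rho^{\,i}\,\|q^{[i+1]}(\bN)\|\lesssim JQ,\qquad\|q(\bN_0)\|\lesssim Q .
\end{equation}
The last two bounds use only $|q_k|\bar\rho^k\le Q$.

These bounds also hold for the geometric sum with $Q^2=1/(1-\delta)$, when $\delta\le1-1/\log n$. In that case $\|\bN\|_*\le1$, the operator $\bK$ is nilpotent, and for $i\le J$
\[
q^{[i]}(\bN)=(\bI-\bN^{J-i+1})\,\bSigma^{-1/2}\sum_{k\ge0}(-\bK)^k\,\bSigma^{-1/2}.
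\]
The same telescoping, applied to \eqref{KK}, gives $\|\sum_k(-\bK)^k\Pi\|_*^2\le2/(1-\varrho^2)\lesssim Q^2$.

\paragraph{Step 4: removing the factor $d$ from \eqref{mult}.}
Let $\bV$ be $\bA$, or $\bZ\bZ^\top\bw$ with $|\bw|=1$. We claim that, for all $i\ge0$,
\begin{equation}\label{claim}
\sum_l\|D_l\{q^{[i]}(\bN)\bx\}\|^2\lesssim Q^2 .
\end{equation}
There is nothing to prove if $\bV$ is deterministic. Otherwise $\bV=H(\mathbf M\bZ+\mathbf m)$, with $\|\mathbf M\|\le1$, $|\mathbf m|\lesssim1$ and $H\in\{1,Y,\bZ^\top\bw\}$. Put $\bw'=\E[H\bZ]$, so that $|\bw'|\lesssim1$. For deterministic $\by$,
\[
\cov(\bV,\bZ\bZ^\top\by)=\mathbf M\,\E[H(\bZ^\top\by)(\bZ\bZ^\top-\bI)]+(\bw'^\top\by)\mathbf M+\mathbf m\,\E[H(\bZ^\top\by)\bZ]^\top-\E[\bV]\by^\top .
\]
Bessel's inequality and $\E|H\bZ^\top\by|^2\lesssim|\by|^2$ bound the Frobenius norm of every term but the second by $C|\by|$. Therefore
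\begin{equation}\label{DW}
\sum_l|(D_l\bW)\by|^2=\frac1n\|\cov(\bV,\bZ\bZ^\top\by)\|_F^2\lesssim\frac{|\by|^2}n+|\bw'^\top\by|^2 .
\end{equation}
The product rule gives
\[
D_l\{q^{[i]}(\bN)\bx\}=q^{[i]}(\bN)D_l\bx-\sum_{j<J}q^{[i+j+1]}(\bN)\,\bSigma^{1/2}(D_l\bK)\by_j,\qquad\by_j=\bSigma^{1/2}\bN^j\bx .
\]
The vectors $D_l\bx=n^{-1/2}\cov(V_l,\bB)$ are constant, and $\sum_l|D_l\bx|^2\lesssim p/n\lesssim1$. By \eqref{qN}, the first term contributes $O(Q^2)$ to \eqref{claim}.

Split $\by_j=\by_j^0+\by_j^1$, where $\by_j^0=\bSigma^{1/2}\bN_0^j\bv$. Then $|\by_j^0|\lesssim L^j$ and $\|\by_j^1\|\lesssim\bar\rho^j$. The identity
\[
\bN^j\bx-\bN_0^j\bv=\bN_0^j\bB^\sharp+\sum_{m<j}\bN_0^m(\bN-\bN_0)\bN^{j-1-m}\bx
\]
and \eqref{small} give $\|\bw'^\top\by_j^1\|\lesssim\bar\rho^j\sqrt{d/n}$. Now write
\[
(D_l\bK)\by_j=(D_l\bW)\by_j^0+\big\{(D_l\bW)\by_j^1-(D_l\bz)\bz^\top\by_j-\bz(D_l\bz)^\top\by_j\big\}.
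\]
The first term is a constant vector. By \eqref{DW}, its squared norms sum over $l$ to $O(L^{2j})$. The squared norms of the braces sum over $l$ to $O(\bar\rho^{2j}d/n)$. This follows from \eqref{DW}, \eqref{mult}, and the fact that the matrix with columns $D_l\bz$ has operator norm $O(n^{-1/2})$. Use the first bound of \eqref{qN} for the constant vectors and the second for the braces. The square root of the left side of \eqref{claim} is then at most
\[
CQ\Big(1+\sum_jL^j+J^2\sqrt{d/n}\Big)\lesssim Q .
\]

\paragraph{Step 5: conclusion.}
We have
\[
P(\btheta+\bt^\sharp)-P(\btheta)=\bA^{\sharp\top}q(\bN)\bx+\bu^\top q(\bN_0)\bB^\sharp-\sum_{i<J}\bw_i^\top\bK\,\bSigma^{1/2}q^{[i+1]}(\bN)\bx,
\]
where $\bw_i=\bSigma^{1/2}\bN_0^i\bu$ has norm $O(L^i)$. By \eqref{mult}, \eqref{qN} and \eqref{claim}, the first two terms have norm $O(Q/\sqrt n)$. In the $i$-th summand write $\bw_i^\top\bK=(\bZ\bZ^\top\bw_i)^{\sharp\top}-(\bw_i^\top\bz)\bz^\top$. The same bounds show that the two pieces contribute $O(L^iQ/\sqrt n)$ and $O(L^iQd/n)$. Summing over $i$ and using \eqref{fock} completes the proof.\qed

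\subsection{Proof of Proposition~\ref{prop:upper}}
The bias of $\hat m(q)$ for $\bu^\top\bSigma^{-1}\bv$ is at most $C\sup_{[0,L]}|q-1/(1-y)|$.

If $\delta\le1$, the geometric sum has bias $O(1/n)$. Its variance is $O(\Lambda/n)$ by Proposition~\ref{prop:var}, taking $Q^2=J+1$ or $Q^2=1/(1-\delta)$.

If $1<\delta\le n^{c_0}$, use Lemma~\ref{lem:poly} with $k=\lfloor\log(n\delta^{-C_1})/(2h)\rfloor$. By \eqref{hfacts}, $k=(\log n)/(2h)+O(1)$, and $k\ge1$ after decreasing $c_0$. The mean squared error is at most a constant times
\[
e^{-2kh_1}+\frac{\delta^{C_1}e^{2kh}}n\,e^{-2kh_1}\Lambda\lesssim n^{-h_1/h}\Lambda=r_{n,p}.
\]
In these two cases the estimated left sides of \eqref{moments} have mean squared error $O(r_{n,p})$, since $r_{n,p}\gtrsim1/n$. Lemma~\ref{lem:mom} transfers this to $(\lambda_\beta,\gamma_\beta^2)$. It transfers to $\bups^\top\bbeta$ because $\f_1$ is smooth and positive on the rectangle.

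If $\delta>n^{c_0}$, then $r_{n,p}\asymp1$ by \eqref{hfacts}, and the parameters are bounded.\qed

\section{Proofs Related to Identification and CAN}\label{app:id}

Write $\phi_t(x)=\E\phi(x+\sqrt t\,G)$. For $t>0$ this function is entire in $x$ and smooth in $t$, with $\partial_t\phi_t=\phi_t''/2$ and $\phi_t'>0$ on $\bbR$.

\subsection{Proof of Lemma~\ref{lem:mom}}
Stein's lemma gives $\bv_0=\f_1\bSigma\bbeta$, and hence \eqref{moments}. With $\phi'$ evaluated at $\lambda+\sqrt t\,G$, the Jacobian determinant of $(\f_0,t\f_1^2)$ is
\[
\f_1\{\f_1^2+t(\f_1\f_3-\f_2^2)\}=\f_1\big\{\E\phi'\cdot\E[\phi'G^2]-(\E[\phi'G])^2\big\}>0 .
\]
For each $t$, the function $\f_0(\cdot,t)$ is an increasing bijection onto the range of $\phi$. So each level set of $\f_0$ is the graph of a function of $t\in(0,\infty)$. Along this graph, the derivative of $t\f_1^2$ equals the determinant divided by $\f_1$, which is positive. The map is thus an injective immersion, and is bi-Lipschitz on compact sets.\qed

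\subsection{Proof of Lemma~\ref{lem:id}}
If $\E[U\mid\bX]=g(\bX)$, the Hermite generating function and Gaussian tilting give
\begin{equation}\label{gen}
\sum_ka_k[U]\frac{x^k}{k!}=\E\big[Ue^{x(R-\E R)-x^2s^2/2}\big]=\E\,g(\bX+x\bSigma\hat\bv).
\end{equation}
For $U=Y$ the right side is $\phi_{\gamma_\beta^2}(\lambda_\beta+\tau x)$. This proves the formula for $a_k[Y]$. Now let $\phi$ be generic.

\emph{The full sequence is injective.} Suppose that $\phi_t(\lambda+\tau x)=\phi_{t'}(\lambda'+\tau'x)$ for all $x$. By symmetry assume $t/\tau^2\ge t'/\tau'^2$. Gaussian smoothing is injective on continuous functions of growth $e^{o(x^2)}$, by uniqueness of Laplace transforms. Removing the common smoothing gives
\begin{equation}\label{selfsim}
\phi(y)=\E\phi(Ay+B+\sqrt w\,G),\qquad A=\tau/\tau',\quad B=\lambda-A\lambda',\quad w=t-A^2t'\ge0 .
\end{equation}
If $w=0$, strict monotonicity forces $A=1$ and $B=0$, so the two parameters coincide. We show that $w>0$ is impossible. If $A\ne1$, let $y_0$ be the fixed point of $y\mapsto Ay+B$. Iterating \eqref{selfsim} gives
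\[
\phi(y_0+y)=\E\phi(y_0+A^ky+\sqrt{w_k}\,G),\qquad w_k=w\sum_{j<k}A^{2j}.
\]
\begin{itemize}
\item If $A<1$, the right side tends to a limit that does not depend on $y$. This contradicts strict monotonicity.
\item If $A>1$, let $n_k$ be the $\N(0,A^{-2k}w_k)$ density. It converges to a nondegenerate normal density $n_\infty$. Differentiation gives $\phi'(y_0+y)=\int\phi'(y_0+z)\,n_k(A^{-k}z-y)\dd z$. Fatou's lemma shows that $\int\phi'<\infty$. Dominated convergence then gives $\phi'(y_0+y)=n_\infty(y)\int\phi'$, so $\phi$ is a probit link.
\item If $A=1$, then $\phi'(y)=\E\phi'(y+B+\sqrt w\,G)$. By the theorem of \citet{Deny}, a nonnegative continuous solution of this convolution equation is a nonnegative mixture of its exponential solutions $e^{\theta y}$. These have $\theta=0$ or $\theta=-2B/w$. If $B=0$, the link is linear. Otherwise $\phi(y)=c_1+c_2y+c_3e^{-2By/w}$, and \eqref{selfsim} forces $c_2B=0$, so the link is log-linear.
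\end{itemize}

\emph{The full sequence has injective derivative.} Suppose that a direction $(e_1,e_2,e_3)\ne0$ annihilates every $\tau^k\f_k$ at $(\lambda,t,\tau)$. Then
\[
(e_1+e_3x)\,\phi_t'(\lambda+\tau x)+\tfrac12e_2\,\phi_t''(\lambda+\tau x)=0\qquad\text{for all }x .
\]
Since $\phi_t'>0$, we have $e_2\ne0$, and $\log\phi_t'$ is a polynomial of degree at most two. Up to a constant, $e^{y^2/2t}\phi_t'(y)$ is the Laplace transform at $y/t$ of the finite measure $\phi'(z)e^{-z^2/2t}\dd z$. This measure must therefore be a multiple of a normal law. So $\log\phi'$ is a polynomial of degree at most two, a contradiction.

\emph{Finitely many terms suffice.} Otherwise there are $\vartheta_K\ne\vartheta_K'$ in $\mathcal B$ with $|\Psi_K(\vartheta_K)-\Psi_K(\vartheta_K')|\le|\vartheta_K-\vartheta_K'|/K$ for every $K$. Pass to a subsequence along which both points and the unit vector between them converge. By injectivity the two limits coincide. The limiting unit vector then annihilates every $\tau^k\f_k$, which is impossible.\qed

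\subsection{Proof of Proposition~\ref{prop:generic}}\label{app:generic}
The quantity $\tau$ is the sample covariance of the truncated response and $\bbeta^\top\bSigma\bX$. Without truncation, the population covariance is $\f_1|\bSigma\bbeta|^2\asymp1$. By Assumption~$\mathsf V$, truncation changes it by $O(1/C_0)$. Fix $C_0$ large. Chebyshev's inequality gives $c\le\tau\le C$ with probability $1-O(1/n)$.

Also $|\hat\bv|$ is at most $CC_0/\sqrt n$ times the operator norm of the centered design matrix. So $s^2\lesssim\bar\delta$ except with probability $e^{-cn}$. On these events $s\ge\tau/\gamma_\beta\gtrsim1$. Choose the box so that all possible values of $(\lambda_\beta,\gamma_\beta^2,\tau)$ stay a fixed distance from its boundary.

Condition on such a first half, and let $T=(R-\E R)/s$. Then $s^{-k}\hat a_k[Y]$ is a fixed polynomial in the sample means of $T$, $T^2$ and $YT^j$, $j\le k$. The same polynomial of their expectations is $s^{-k}a_k[Y]$. By Assumption~$\mathsf V$, these sample means have variance $O(1/n)$. With probability $1-O(1/n)$ they are within one of their expectations, where the polynomial is Lipschitz. The squared error of $\hat a_k[Y]$, restricted to this event, therefore has expectation $O(\bar\delta^k/n)$. Lemma~\ref{lem:id} and the boundedness of the box give the first assertion.

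Now let $p/n$ and $\E Y^4$ be bounded. Then $\E R$, $s$ and $1/s$ are bounded. The map $\Psi_K$ is a smooth embedding, so the minimum-distance solution is smooth in a tubular neighborhood of the image of the possible values. With probability tending to one, the estimator is thus a fixed smooth function of the sample means of $R$, $R^2$ and $YR^j$, $j\le K$. These variables have bounded third moments. Lyapunov's theorem and the delta method give the normal approximation, and the law of large numbers gives consistency of the plug-in covariance.\qed

\subsection{Proof of Theorem~\ref{thm:obs}}
Let $\tau=\balpha^\top\bSigma\hat\bv$ and $\chi(x)=\eta_{\gamma_\alpha^2}(\lambda_\alpha+\tau x)$, where $\lambda_\alpha=\balpha^\top\bmu$ and $\gamma_\alpha^2=\balpha^\top\bSigma\balpha$. By \eqref{gen}, $\chi$ is the generating function of $(a_k)$. By \eqref{gen} and Stein's lemma, the generating functions of $a_k[Y]$ in Model~\ref{CE} and of $a_k[AY]$ in Model~\ref{MAR} are
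\[
\psi\chi(x)+\bbeta^\top\bmu+x\,\bbeta^\top\bSigma\hat\bv\qquad\text{and}\qquad(\psi+x\,\bbeta^\top\bSigma\hat\bv)\chi(x)+\frac{\balpha^\top\bSigma\bbeta}\tau\chi'(x).
\]
This proves \eqref{CEeq} and \eqref{MAReq}.

The function $\chi$ is positive, bounded and strictly increasing. Hence $\chi,1,x$ are linearly independent. So are $\chi,x\chi,\chi'$: otherwise $\log\chi$ would be a polynomial of degree at most two, and no such $\chi$ is both bounded and strictly monotone.

Consider the Gram determinant of the three columns of either system, restricted to $k\le K$. It is continuous in $(\lambda_\alpha,\gamma_\alpha^2,\tau)$, nondecreasing in $K$, and eventually positive at each point. By compactness it is bounded below on the box for some $K$. The three unknowns are bounded on the events of Appendix~\ref{app:generic}. So the least squares solution is a smooth function of the moments near their true values, and both assertions follow as in that appendix.\qed

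\section{Proofs Related to the Lower Bounds}\label{app:lower}

\subsection{Reductions}\label{app:reduce}
We use Le Cam's method in the following form. Suppose that two priors give laws of the data within total variation $1/2$. Suppose that each prior gives probability at least $0.9$ to parameters in the model whose target lies in a prescribed set, and that the two sets are at distance $2\epsilon$. Then the minimax risk is at least $c\epsilon^2$.

Fix a family $(P_t)$ satisfying \eqref{hell}, for example $\N(\phi(t),1)$. Take $\bSigma=\bI$, $\bbeta=t\bups$, and $\bmu=\mathbf 0$ (or $\bmu=\bups$ for the target $\lambda_\beta$). Two values of $t\in(\underline B,\bar B)$ at distance $c/\sqrt n$ give the bound $c/n$ for all three targets.

We may therefore assume that $nr_{n,p}$ exceeds any given constant. In particular, $(p-1)/n\ge\delta_0$. Take the measure $\nu$ of Lemma~\ref{lem:measure}, with $L$ replaced by $L-1/\log n$. Let its atoms be $y_k$ and its weights $w_k$. Discard any atom at zero, since all the integrands below vanish there. Then $\Delta=\Delta(\nu)$ satisfies $\sqrt{r_{n,p}}\lesssim\Delta\lesssim1$, and $\sqrt n\Delta$ exceeds any given constant.

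\subsection{A conjugate prior}
Add two points $y_0=y_{0'}=L/2$ with weight zero. Define
\[
t(y)=\frac{(1-y)(\delta-y)}y,\qquad\theta(y)=\frac y{1-y},\qquad t_k=t(y_k),\qquad\theta_k=\theta(y_k).
\]
Then $t_k\ge t_*:=t(L)\asymp\delta$ and $t_0\asymp\delta$. Let $\bG$ have one column $\bg_k\in\bbR^p$ for each $y_k$, and let $\bXi$ be an $n\times p$ matrix. Give $(\bXi,\bG)$ the joint density proportional to
\[
\exp\Big\{-\frac12\|\bXi\|_F^2-\frac12\|\bXi\bG\|_F^2-\frac n2\sum_kt_k|\bg_k|^2\Big\}.
\]
Put $\bS=\bXi^\top\bXi/n$ and $\bH=\bG^\top\bG$. Both conditional laws are Gaussian.
\begin{itemize}
\item Given $\bG$, the rows of $\bXi$ are i.i.d.\ $\N_p(\mathbf 0,\bGamma)$, where $\bGamma=(\bI+\bG\bG^\top)^{-1}$.
\item Given $\bXi$, the columns $\bg_k$ are independent $\N_p(\mathbf 0,n^{-1}(t_k+\bS)^{-1})$.
\end{itemize}
Finally let
\[
\mathbf D=\mathrm{diag}(\theta_k),\qquad F_1(s)=\sum_k\frac{w_k}{t_k+s},\qquad F_2(s)=\sum_k\frac{w_k(1-y_k)}{t_k+s}.
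\]

\begin{lemma}\label{lem:prior}
\begin{enumerate}
\item[(1)] For deterministic $\bc,\bc'$, we have $\E\{\bc^\top(\bH-\mathbf D)\bc'\}^2\lesssim|\bc|^2|\bc'|^2/n$. With probability tending to one, $\|\bH\|\le\theta(L)$, and hence $a\bI\preceq\bGamma\preceq\bI$.
\item[(2)] With probability at least $0.99$,
\begin{equation}\label{good}
\|\bS\|\le C\delta,\qquad\delta\,\tr\{\bS F_1(\bS)^2\}\le C,\qquad\delta^2\,\tr\{F_2(\bS)^2\}\le C .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\bXi=\mathbb Z\bGamma^{1/2}$, where $\mathbb Z$ has i.i.d.\ standard normal entries, and let $\bS_0=\mathbb Z^\top\mathbb Z/n$. The matrix $\mathbb Z\mathbb Z^\top-\bXi\bXi^\top$ is positive semidefinite of rank at most $\ell+2$. So $\|\bS\|\le\|\bS_0\|$, and by interlacing
\begin{equation}\label{interlace}
|\tr f(\bS)-\tr f(\bS_0)|\le(\ell+2)\int_0^{\|\bS_0\|}|f'(s)|\dd s .
\end{equation}
Also $\|\bS_0\|\le(2+\sqrt\delta)^2\lesssim\delta$ except with probability $e^{-n/2}$.

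\emph{The white Wishart matrix.} For $\operatorname{Re}t\ge t_*/2$, let $\bR=(t+\bS_0)^{-1}$ and $\bar m=\E\,\tr\bR/n$. Gaussian integration by parts gives
\[
\E\,\tr(\bS_0\bR)=\E\big[\tr\bR-n^{-1}\tr(\bS_0\bR)\,\tr\bR-n^{-1}\tr(\bS_0\bR^2)\big].
\]
The matrix $\bS_0$ has at most $n$ nonzero eigenvalues, so $|\tr(\bS_0\bR^2)|\lesssim n$. For the same reason, the Poincar\'e inequality gives $\var\,\tr f(\bS_0)\le4\sup_{s\ge0}s|f'(s)|^2$. Hence $\tr\bR$ and $\tr(\bS_0\bR)$ have bounded variance. Since $\tr(\bS_0\bR)=p-t\,\tr\bR$,
\[
t\bar m^2+(1+t-\delta)\bar m-\delta=O(1/n).
\]
The equation with right side zero is solved by $m(t)=\int(t+s)^{-1}\dd\mathsf M(s)$, where $\mathsf M$ is $\delta$ times the Marchenko--Pastur law of ratio $\delta$ \citep{BS}. Subtracting the two equations gives $(\bar m-m)(t\bar m+\delta/m)=O(1/n)$. Now $\operatorname{Re}(t\bar m)\ge0$, and Cauchy--Schwarz gives $\operatorname{Re}(\delta/m)\ge\operatorname{Re}t$. Thus $e(t)=n\{\bar m(t)-m(t)\}$ satisfies $|e(t)|\lesssim1/\operatorname{Re}t$. By Cauchy's estimate on discs of radius $t_*/2$,
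\begin{equation}\label{eder}
|e'(t)|\lesssim\delta^{-2},\qquad|\{te(t)\}'|\lesssim\delta^{-1}\qquad\text{for real }t\ge t_* .
\end{equation}
For $t>0$, $m(t)$ is the unique positive root of the quadratic. Substitution shows that $m(t(y))=\theta(y)$.

\emph{Part (1).} Given $\bXi$, the mean of $\bH$ is diagonal with entries $n^{-1}\tr(t_k+\bS)^{-1}$. By \eqref{interlace} and the preceding bounds, these differ from $\theta_k$ by $O(\ell/n)$ in $L_2$. The conditional variance of $(\bG\bc)^\top(\bG\bc')$ is at most $2p|\bc|^2|\bc'|^2/(nt_*)^2$. This proves the first assertion. It implies $\E\|\bH-\mathbf D\|_F^2\lesssim\ell^2/n$. Since $\|\mathbf D\|\le\theta(L)-c/\log n$ and $1+\theta(L)=1/a$, the second follows.

\emph{Part (2).} Let $t=t(y)$ and $t'=t(y')$. Then $t\theta(y)=\delta-y$ and $t-t'=(y'-y)(\delta-yy')/(yy')$. Partial fractions give
\[
\int\frac{s\dd\mathsf M(s)}{(t+s)(t'+s)}=(1-y)(1-y')\int\frac{\dd\mathsf M(s)}{(t+s)(t'+s)}=\frac{yy'}{\delta-yy'}=\sum_{m\ge1}\Big(\frac{yy'}\delta\Big)^m .
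\]
Apply the same partial fractions to $\bS_0$. The errors are divided differences of $te(t)$ and $e(t)$, which \eqref{eder} controls. Therefore
\[
\E\,\tr\{\bS_0F_1(\bS_0)^2\}=nI(\nu)+O(\delta^{-1})\lesssim\delta^{-1},\qquad\E\,\tr\{F_2(\bS_0)^2\}=nI(\nu)+O(\delta^{-2})\lesssim\delta^{-2}.
\]
Markov's inequality proves \eqref{good} for $\bS_0$.

To pass to $\bS$, note that for $0\le s\le C\delta$ the function
\[
y\mapsto\frac\delta{t(y)+s}=\frac y{(1-y)(1-y/\delta)+ys/\delta}
\]
is analytic and bounded on a fixed neighborhood of $[0,L]$. By Lemma~\ref{lem:measure}, $|F_i(s)|\lesssim1/(\delta\ell)$ for $i=1,2$. Also $|F_i'(s)|\lesssim\delta^{-2}$. So $\delta sF_1^2$ and $\delta^2F_2^2$ have variation $O(1/\ell)$ on $[0,C\delta]$, and \eqref{interlace} completes the proof.
\end{proof}

\subsection{Linear forms, for every link}
Let $\epsilon>0$ be a small constant. Define
\[
\bu=\bg_0+\sum_k\sqrt{\epsilon|w_k|}\,\bg_k,\qquad\bbeta^\pm=\kappa\Big(\bg_{0'}\pm\sum_k\operatorname{sgn}(w_k)\sqrt{\epsilon|w_k|}\,\bg_k\Big),
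\]
where $\kappa\asymp1$ is chosen so that $\kappa^2(\theta_0+\epsilon\sum_k|w_k|\theta_k)=(\underline B+\bar B)^2/4$. By Lemma~\ref{lem:prior}(1), with probability tending to one $|\bu|\asymp1$ and $\bbeta^\pm$ satisfy Assumption~$\mathsf B$. Moreover,
\begin{equation}\label{sep}
\bu^\top\bbeta^\pm=\pm\kappa\epsilon\Delta+O_{\mathbb P}(n^{-1/2}).
\end{equation}
Under the hypothesis $\pm$, draw $Y_i\sim P_{\bXi_i^\top\bbeta^\pm}$ independently, where $\bXi_i$ is the $i$-th row of $\bXi$. The law of $(\bXi,\bu)$ is the same under both hypotheses.

Put $f(s)=(t_0+s)^{-1}+\epsilon\sum_k|w_k|(t_k+s)^{-1}$. Given $\bXi$, the vectors $\bu$ and $\bbeta^\pm$ are jointly Gaussian. Their covariances are $f(\bS)/n$ and $\kappa^2f(\bS)/n$, and their cross-covariance is $\pm\kappa\epsilon F_1(\bS)/n$. We can therefore couple the two hypotheses so that
\[
\bbeta^\pm=\pm\bb+\bm\xi,\qquad\bb=\kappa\epsilon F_1(\bS)f(\bS)^{-1}\bu,
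\]
with the same residual $\bm\xi$. By \eqref{hell}, the squared Hellinger distance between the two laws of $(Y_i)_{i\le n}$ given $(\bXi,\bu,\bm\xi)$ is at most
\[
4C_\iota\sum_i(\bXi_i^\top\bb)^2\exp\big\{\iota(\bXi_i^\top\bbeta^+)^2+\iota(\bXi_i^\top\bbeta^-)^2\big\}.
\]
Given $\bXi$, the variables $\bXi_i^\top\bb$ and $\bXi_i^\top\bbeta^\pm$ are centered Gaussian. The latter have variance at most $\kappa^2\sup_ssf(s)\lesssim1$. Fix $\iota$ small and apply Cauchy--Schwarz. The conditional expectation of the last display is at most
\[
C\sum_i\E[(\bXi_i^\top\bb)^2\mid\bXi]=C\kappa^2\epsilon^2\,\tr\{\bS F_1(\bS)^2f(\bS)^{-1}\}.
\]
On the event \eqref{good} we have $f(\bS)\succeq(c/\delta)\bI$, so this is $O(\epsilon^2)$. The two laws of $(\bXi,\bu,(Y_i))$ are thus within total variation $0.01+C\epsilon$.

Choose measurably an orthogonal matrix $\mathbf O=\mathbf O(\bu)$ with $\mathbf O\bu=|\bu|\bups$, and set $\bX_i=\mathbf O\bXi_i$. Given $\bG$, the pairs $(\bX_i,Y_i)$ are i.i.d.\ from Model~\ref{GLM}, with $\bmu=\mathbf 0$, $\bSigma=\mathbf O\bGamma\mathbf O^\top$ and $\bbeta=\mathbf O\bbeta^\pm$. The target is $\bups^\top\bbeta=\bu^\top\bbeta^\pm/|\bu|$. Fix $\epsilon$ small. By \eqref{sep} and Appendix~\ref{app:reduce}, $\risk(\bups^\top\bbeta)\gtrsim\Delta^2\gtrsim r_{n,p}$. This also proves the first assertion of Remark~\ref{rem:family}.

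\subsection{Signal strength and mean, for exceptional links}
After an affine change of $Y$ and a rescaling of $\bbeta$, the link is $t$, $e^t$ or $\Phi(t+c_4)$. Use the prior of Lemma~\ref{lem:prior} in dimension $p-1$. Fix a small constant $\epsilon_0$, and then $\epsilon$ much smaller than $\epsilon_0$. Let $\bv=\bG\bc^\pm$, where $\bc^\pm$ has the nonnegative entries given by
\[
(c_0^\pm)^2=\epsilon_0,\qquad c_{0'}^\pm=0,\qquad(c_k^\pm)^2=\epsilon(1-y_k)(|w_k|\pm w_k).
\]

\emph{The laws of $(\bXi,\bv)$ are close.} Given $\bXi$, we have $\bv\sim\N(\mathbf 0,f_\pm(\bS)/n)$, where $f_\pm(s)=\sum_k(c_k^\pm)^2/(t_k+s)$ and $f_+-f_-=2\epsilon F_2$. On the event \eqref{good}, $f_\pm(\bS)\succeq(c\epsilon_0/\delta)\bI$. The two covariance matrices commute, so the squared Hellinger distance is at most $C\epsilon^2\epsilon_0^{-2}\delta^2\,\tr F_2(\bS)^2$. The two laws of $(\bXi,\bv)$ are therefore within total variation $0.01+C\epsilon/\epsilon_0$.

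\emph{A quadratic form is separated.} Put $s^2=1+\bv^\top\bGamma^{-1}\bv=1+\bc^{\pm\top}(\bH+\bH^2)\bc^\pm$. By Lemma~\ref{lem:prior}(1),
\begin{equation}\label{ssep}
s^2=s_\pm^2+O_{\mathbb P}(n^{-1/2}),\qquad s_\pm^2=1+\sum_k(c_k^\pm)^2\theta_k(1+\theta_k),\qquad s_+^2-s_-^2=2\epsilon\Delta,
\end{equation}
where the last equality uses $(1-y_k)(1+\theta_k)=1$.

\emph{The covariance is admissible.} We have $\bGamma=\bI-\bG(\bI+\bH)^{-1}\bG^\top$ and $|\bc^\pm|^2\le2\epsilon_0\le a$. On the event $\|\bH\|\le\theta(L)$ it follows that $\bc^\pm\bc^{\pm\top}\preceq(\bI+\bH)^{-1}$. Hence $\bSigma'=\bGamma+\bv\bv^\top$ satisfies $a\bI\preceq\bSigma'\preceq\bI$. Let $\bb=\bSigma'^{-1}\bv$, so that $\bb^\top\bv=\bb^\top\bSigma'\bb=1-s^{-2}$. On the same event, $|\bb|^2$ and $s^2-1$ are $O(\epsilon_0)$.

\emph{The data.} Let $\kappa=(\underline B+\bar B)/2$. Given $(\bXi,\bG)$, draw independent $X_{0i}\sim\N(\mu_0,1)$ and $U_i\sim\N(g,1)$, and set
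\[
\bX_i=(X_{0i},\bX_i'),\qquad\bX_i'=\bXi_i+(U_i+\varsigma)\bv .
\]
The scalars $\mu_0,g,\varsigma$ are specified below. Given $\bG$, the $\bX_i$ are i.i.d.\ Gaussian with covariance $\mathrm{diag}(1,\bSigma')$, and
\[
U\mid\bX\ \sim\ \N\big(\bb^\top\bX'+gs^{-2}-\varsigma(1-s^{-2}),\ s^{-2}\big).
\]
\begin{itemize}
\item \emph{Linear link.} Take $\mu_0=g=\varsigma=0$ and $Y=\kappa X_0+U$. Then $\bbeta=(\kappa,\bb)$ and $\gamma_\beta^2=\kappa^2+1-s^{-2}$.
\item \emph{Log-linear link.} Take $\mu_0=g=0$, $\varsigma=-1/2$ and $Y=\exp(\kappa X_0+U-1/2)$. Then $\E[Y\mid\bX]=\exp(\kappa X_0+\bb^\top\bX')$. So $\bbeta=(\kappa,\bb)$, $\gamma_\beta^2=\kappa^2+1-s^{-2}$ and $\lambda_\beta=-(1-s^{-2})/2$.
\item \emph{Probit link.} Take $Y=\mathbf 1\{\kappa X_0+U>0\}$, $\varsigma=-c_4/(s_++s_-)$ and
\[
g=c_4s+\varsigma(s^2-1)=\bar g+\varsigma(s-s_+)(s-s_-),\qquad\bar g=-\varsigma(1+s_+s_-).
\]
Take $\mu_0=(1-\bar g)/\kappa$. Then $\E[Y\mid\bX]=\Phi(\bbeta^\top\bX+c_4)$ with $\bbeta=s(\kappa,\bb)$. Also $\gamma_\beta^2=(1+\kappa^2)s^2-1$ and $\lambda_\beta=s(1+g-\bar g)-c_4$.
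\end{itemize}
For small $\epsilon_0$ and large $M$, all the assumptions hold in each case with probability tending to one.

In each case the data are a function of $(\bXi,\bv,(X_{0i}),(U_i))$, and the function is the same under both hypotheses. In the first two cases, $(X_{0i},U_i)_{i\le n}$ is independent of $(\bXi,\bv)$ and has a fixed law. In the probit case, \eqref{ssep} gives $\sqrt n|g-\bar g|\lesssim\epsilon\Delta+n^{-1/2}$ with probability $0.99$. Replacing $g$ by the constant $\bar g$ therefore costs at most $0.01+C\epsilon+o(1)$ in total variation under each hypothesis. So for small $\epsilon$ the two laws of the data are within total variation $1/2$.

By \eqref{ssep}, the values of $\gamma_\beta^2$ under the two hypotheses are separated by $c\epsilon\Delta$ with probability at least $0.9$. The same holds for $\lambda_\beta$ in the last two cases. Appendix~\ref{app:reduce} gives the lower bound $c\Delta^2\gtrsim r_{n,p-1}\asymp r_{n,p}$. This completes the proof of Proposition~\ref{prop:lower}.\qed

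\end{document}
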